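\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hil}{\mathcal H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[The Range of the Lifting Property]{The Range of the Lifting Property for Frame Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 47B35, 47A10}
\keywords{Localized frame, frame multiplier, coorbit space, spectral invariance, Toeplitz operator}

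\begin{document}

\begin{abstract}
For a localized frame and admissible weights $u,v$, the frame multiplier with symbol $u/v$ maps the coorbit space $\Hil^p_u$ into $\Hil^p_v$. Balazs and Gr\"ochenig proved that it is an isomorphism under an additional localization condition on a weighted Gram matrix. We show that for solid matrix algebras no such condition is needed, unless $\log u$ and $\log v$ are the ends of a maximal segment of logarithms of admissible weights. In this extreme case the lifting property still holds for convolution-dominated matrices with polynomial weights, but it can fail for subexponential weights. For Gabor multipliers and polynomial weights we obtain a lifting theorem with the optimal class of windows.

The main tool is an extension of spectral invariance to matrices outside the algebra. It rests on the subharmonicity of the spectral radius.
\end{abstract}

\maketitle

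\section{Introduction}

Let $u$ and $v$ be positive weights on a countable set $K$, and put $\mu=u/v$. Multiplication by $\mu$ identifies $\ell^p_u(K)$ with $\ell^p_v(K)$. Suppose now that $\Psi=(\psi_k)_{k\in K}$ is an orthonormal basis and that $\Hil^p_w$ consists of the expansions with coefficients in $\ell^p_w$. Then the same observation says that
\begin{equation}\label{eq:mult}
M_\mu f=\sum_{k\in K}\mu_k\langle f,\psi_k\rangle\psi_k
\end{equation}
is an isomorphism from $\Hil^p_u$ onto $\Hil^p_v$. This is the \emph{lifting property}.

For a redundant frame the question makes sense once the Gram matrix $G$ belongs to an inverse-closed matrix algebra $\cA$ and the weights are admissible, which means that $\cA$ acts on the weighted sequence spaces. These assumptions are used to define $\Hil^p_u$ and $\Hil^p_v$, and they imply that the frame multiplier \eqref{eq:mult} is bounded. Balazs and Gr\"ochenig \cite[Theorem~11]{BG25} proved that it is an isomorphism if, in addition,
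\begin{equation}\label{eq:BG}
\mu\text{ is admissible}\qquad\text{and}\qquad
G^\mu:=\big(\mu_kG_{kl}\mu_l^{-1}\big)_{k,l}\in\cA .
\end{equation}
(They write $u=m\sqrt\mu$ and $v=m/\sqrt\mu$.) The second condition asks for a frame that is better localized than $\cA$ prescribes, by a full factor $\mu$.

One would like to omit \eqref{eq:BG} altogether. We show that this is almost, but not quite, possible. Here is an informal version of the main theorem.

\begin{result}
Let $\cA$ be solid and let $u,v$ be admissible. If one of the weights $u\mu^\eps$, $v\mu^{-\eps}$ is admissible for some $\eps>0$, then $M_\mu$ is an isomorphism from $\Hil^p_u$ onto $\Hil^p_v$ for every $\cA$-localized frame and $1\le p\le\infty$. In particular, $M_u:\Hil^p_u\to\Hil^p$ is an isomorphism for every admissible weight $u$.
\end{result}

The logarithms of the admissible weights form a convex set, and Result~1 excludes only the two ends of a maximal segment in this set. For such pairs the answer depends on the algebra.

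\begin{result}
For convolution-dominated matrices with the weight $(1+|x|)^s$, the lifting property holds for all pairs of weights that are moderate with respect to this weight. For each of the weights $e^{|x|^\beta}$, $0<\beta<1$, the corresponding statement is false.
\end{result}

Thus the number $\eps$ in Result~1 cannot be replaced by $0$. We will see that solidity cannot be dropped either.

\vspace{3mm}
\textbf{Background.}
Lifting theorems for Toeplitz operators on modulation spaces with general weights are due to Gr\"ochenig and Toft \cite{GT11,GT13} and were extended in \cite{ACT,TPT}. The proofs in \cite{GT13,BG25} have two steps. A coercivity argument shows that $M_{1/\mu}M_\mu$ is invertible on one Hilbert space, and spectral invariance transfers the invertibility to the other spaces. We keep the first step. The second step needs a new argument, because without \eqref{eq:BG} the matrix of $M_{1/\mu}M_\mu$ need not belong to $\cA$. We prove that equality of spectral radii extends from $\cA$ to all matrices that can be approximated from $\cA$ at a geometric rate.

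\vspace{3mm}
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:spec} contains the extension of spectral invariance. The lifting theorem is stated and proved in Section~\ref{sec:lift}, and the counterexamples follow in Section~\ref{sec:counter}. Section~\ref{sec:gabor} treats modulation spaces.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $r_{\cB}(A)$ for the spectral radius in a Banach algebra $\cB$, and $r_E(A)$ for the spectral radius of an operator on a Banach space $E$.

\subsection{Sequence Spaces and Matrix Algebras}
A weight is a strictly positive function $w$ on $K$. We identify it with a diagonal matrix and set $\|c\|_{\ell^p_w}=\|wc\|_{\ell^p}$ and $A^w=wAw^{-1}$. The Schur algebra $\cS$ is defined by the norm
$$
\|A\|_{\cS}=\max\Big\{\sup_k\sum_l|A_{kl}|,\ \sup_l\sum_k|A_{kl}|\Big\},
$$
and $\cS_w$ by the norm $\|A\|_w=\|A^w\|_{\cS}$. Thus $\cS_w$ consists of the matrices that are bounded on $\ell^p_w$ for all $1\le p\le\infty$. By the definition and H\"older's inequality,
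\begin{equation}\label{eq:convex}
\|A^*\|_{1/w}=\|A\|_w,\qquad
\|A\|_{w_0^{1-\theta}w_1^\theta}\le\|A\|_{w_0}^{1-\theta}\|A\|_{w_1}^\theta
\quad(0\le\theta\le1).
\end{equation}

As in \cite{BG25}, an \emph{ARI-algebra} is a unital Banach $*$-algebra of matrices $\cA\subseteq\cS$ that is inverse-closed: if $A\in\cA$ is invertible on $\ell^2$, then $A^{-1}\in\cA$. We call $w$ \emph{admissible} if $\cA\subseteq\cS_w$. This is the largest class of weights allowed in \cite{BG25}. The inclusion $\cA\subseteq\cS_w$ is then continuous, by the continuity of $*$-representations and the closed graph theorem. By \eqref{eq:convex}, reciprocals and weighted geometric means of admissible weights are admissible.

The algebra is \emph{solid} if $A\in\cA$ and $|B_{kl}|\le|A_{kl}|$ for all $k,l$ imply $B\in\cA$ and $\|B\|_\cA\le\|A\|_\cA$. This is one of the original axioms in \cite{FG}. It holds for the Jaffard algebra, for weighted Schur algebras, and in the following example.

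\begin{example}\label{ex:cd}
Throughout, $\Omega\ge1$ is a continuous, even, submultiplicative function on $\bR^d$ with $\Omega(nx)^{1/n}\to1$ for all $x$. Examples are $\Omega_s(x)=(1+|x|)^s$, $s\ge0$, and $e^{|x|^\beta}$, $0<\beta<1$. A theorem of Baskakov \cite{Bas90,Bas97} states the following. \emph{Let $H$ be a Hilbert space and let $A=(A_{ij})$ be an invertible operator on $\ell^2(\bZ^d,H)$ with $\sum_n\Omega(n)\sup_i\|A_{i+n,i}\|<\infty$. Then $A^{-1}$ satisfies the same condition.}

Let $K\subseteq\bR^d$ be relatively separated and $Q_i=i+[0,1)^d$. The algebra $\cC_\Omega$ of \emph{convolution-dominated} matrices has the norm
$$
\|A\|_{\cC_\Omega}=\sum_{n\in\bZ^d}\Omega(n)\sup_{i\in\bZ^d}
\sum_{k\in K\cap Q_{i+n}}\ \sum_{l\in K\cap Q_i}|A_{kl}| .
$$
It is a solid ARI-algebra. To apply Baskakov's theorem, add indices until all cubes contain equally many, and extend $A$ by the identity. For $\Omega=1$ we write $\cC$. A weight $w$ is \emph{$\Omega$-moderate} if $w_k\le C\,\Omega(k-l)w_l$ for all $k,l$. In this case $A^w\in\cC$ for all $A\in\cC_\Omega$, so $w$ is admissible.
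\end{example}

\subsection{Localized Frames and Frame Multipliers}
Let $\Psi$ be a frame for a Hilbert space $\Hil$, with analysis operator $C_\Psi f=(\langle f,\psi_k\rangle)_k$, synthesis operator $D_\Psi=C_\Psi^*$, and Gram matrix $G=C_\Psi D_\Psi$. Let $\widetilde G$ be the Gram matrix of the canonical dual frame and $P$ the orthogonal projection of $\ell^2$ onto the range of $C_\Psi$. Then
\begin{equation}\label{eq:gram}
G\widetilde G=\widetilde GG=P,\qquad PG=GP=G .
\end{equation}
The frame is \emph{$\cA$-localized} if $G\in\cA$. We use the following facts from \cite{FG,BG17}; see also \cite[Section~3]{BG25}. If $G\in\cA$, then $\widetilde G,P\in\cA$. For admissible $w$ and $1\le p\le\infty$, the operator $C_\Psi$ is an isomorphism from the coorbit space $\Hil^p_w$ onto $P\ell^p_w$. The operator $D_\Psi:\ell^p_w\to\Hil^p_w$ is bounded, and $C_\Psi D_\Psi=G$ on $\ell^p_w$.

Consequently, if $u,v$ are admissible and $\mu=u/v$, then $M_\mu=D_\Psi\mu C_\Psi$ is bounded from $\Hil^p_u$ to $\Hil^p_v$, and $C_\Psi$ transforms it into
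\begin{equation}\label{eq:model}
G\mu:\ P\ell^p_u\longrightarrow P\ell^p_v .
\end{equation}

\section{Spectral Invariance Beyond the Algebra}\label{sec:spec}

Inside the algebra, any admissible Hilbert space detects the spectral radius.

\begin{lemma}\label{lem:radius}
Let $\cA$ be an ARI-algebra and $w$ be admissible. Then $r_\cA(A)=r_{\ell^2_w}(A)$ for all $A\in\cA$.
\end{lemma}

\begin{proof}
Inverse-closedness and interpolation between $\ell^2_w$ and $\ell^2_{1/w}$ give
$$
r_\cA(A)^2=r_{\ell^2}(A)^2\le r_{\ell^2_w}(A)\,r_{\ell^2_{1/w}}(A),
$$
and both factors on the right are at most $r_\cA(A)$.
\end{proof}

The spectral radius is not continuous, so an identity of this kind does not pass to limits in any obvious way. The next result shows that it passes to limits at a geometric rate, however slow.

\begin{proposition}\label{prop:spec}
Let $\cA\subseteq\cB\subseteq\cD$ be continuous inclusions of Banach algebras such that $r_\cA(A)=r_\cD(A)$ for all $A\in\cA$. Assume that $B=\sum_{n\ge0}F_n$ in $\cB$, where $F_n\in\cA$ and
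\begin{equation}\label{eq:geom}
\|F_n\|_\cA\le Ce^{Cn},\qquad \|F_n\|_\cB\le Ce^{-\eta n}
\end{equation}
for some $C,\eta>0$. Then $r_\cB(B)=r_\cD(B)$.
\end{proposition}

We use Vesentini's theorem \cite{Ves}: \emph{if $\Phi$ is holomorphic with values in $\cB$, then $\log r_\cB(\Phi(z))$ is subharmonic} (or identically $-\infty$). Subharmonicity is an established tool for the spectra of interpolated operators \cite{Ran}. The passage to powers at the end of the proof is Brandenburg's trick \cite{Bra}. Other links between inverse-closedness and approximation or interpolation can be found in \cite{GK,SW}.

\begin{proof}
Fix $0<\rho<1<R$ such that
\begin{equation}\label{eq:series}
\sum_n\|F_n\|_\cA\,\rho^n<\infty,\qquad\sum_n\|F_n\|_\cB\,R^{2n}<\infty,
\end{equation}
and define $\theta\in(0,1)$ by $\rho^\theta R^{1-\theta}=1$. For $j\in\mathbb N$ the function
$$
\Phi_j(z)=\sum_{n\le j}F_n+\sum_{n>j}z^{n-j}F_n
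$$
is holomorphic on $|z|<R^2$ with values in $\cB$. It satisfies $\Phi_j(1)=B$ and
$$
\sup_{|z|\le R}\|\Phi_j(z)-B\|_\cB\le2\sum_{n>j}R^n\|F_n\|_\cB=:\delta_j\longrightarrow0 .
$$
On $|z|=R$ we therefore have $r_\cB(\Phi_j(z))\le\|B\|_\cB+\delta_j$. On $|z|=\rho$ the series converges in $\cA$, so
$$
r_\cB(\Phi_j(z))\le r_\cA(\Phi_j(z))=r_\cD(\Phi_j(z))\le\|B\|_\cD+C'\delta_j ,
$$
where $C'$ is the norm of the inclusion $\cB\subseteq\cD$. Apply the maximum principle on the annulus $\rho\le|z|\le R$, evaluate at $z=1$, and let $j\to\infty$. This gives
\begin{equation}\label{eq:three}
r_\cB(B)\le\|B\|_\cD^{\theta}\,\|B\|_\cB^{1-\theta}.
\end{equation}

We have only used \eqref{eq:series}, and this condition is preserved by Cauchy products with the same $\rho$ and $R$. Hence \eqref{eq:three} holds for all powers $B^N$ with the same $\theta$. Taking $N$-th roots, we obtain $r_\cB(B)\le r_\cD(B)^\theta r_\cB(B)^{1-\theta}$ in the limit. Thus $r_\cB(B)\le r_\cD(B)$. The reverse inequality follows from the continuity of the inclusion.
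\end{proof}

\section{Lifting Properties for Admissible Weights}\label{sec:lift}

We can now state the main result precisely.

\begin{theorem}[Lifting theorem]\label{th:main}
Let $\cA$ be an ARI-algebra, $\Psi$ an $\cA$-localized frame, $u,v$ admissible weights, and $\mu=u/v$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\cA$ is solid, and $G\in\cS_{u\mu^\eps}$ or $G\in\cS_{v\mu^{-\eps}}$ for some $\eps>0$.
\item[(b)] $\cA=\cC_{\Omega_s}$ for some $s\ge0$, and $u,v$ are $\Omega_s$-moderate.
\item[(c)] $G^\mu\in\cA$.
\end{enumerate}
Then $M_\mu$ is an isomorphism from $\Hil^p_u$ onto $\Hil^p_v$ for all $1\le p\le\infty$.
\end{theorem}

Case (c) is the theorem of \cite{BG25} without the admissibility of $\mu$. For solid algebras it is contained in the case $\eps=1$ of (a), because $\|G\|_{u\mu}=\|G^\mu\|_u$. Often (a) holds automatically.

\begin{corollary}\label{cor:main}
Let $\cA$ be a solid ARI-algebra, $\Psi$ an $\cA$-localized frame, $u,v$ admissible, and $1\le p\le\infty$.
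\begin{enumerate}
\item[(i)] $M_u:\Hil^p_u\to\Hil^p$ and $M_{1/v}:\Hil^p\to\Hil^p_v$ are isomorphisms.
\item[(ii)] If $u^{1+\eta}$ or $v^{1+\eta}$ is admissible for some $\eta>0$, then $M_{u/v}:\Hil^p_u\to\Hil^p_v$ is an isomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Since $1/u$ and $1/v$ are admissible, the pairs $(u,1)$ and $(1,v)$ satisfy (a) with $\eps=1$.

(ii) For $\eps=\eta/(2+\eta)$ we have $u\mu^\eps=(u^{1+\eta})^{1-\eps}(1/v)^\eps$ and $v\mu^{-\eps}=(v^{1+\eta})^{1-\eps}(1/u)^\eps$. One of these weights is admissible by \eqref{eq:convex}.
\end{proof}

For instance, in the Jaffard algebra of order $s>d$, part (ii) covers all pairs of $\Omega_t$-moderate weights with $t<s-d$.

For the rest of this section $\Psi$ is $\cA$-localized and $u,v$ are admissible. Then $\sqrt\mu=u^{1/2}(1/v)^{1/2}$ and $1/\sqrt\mu$ are admissible as well.

\subsection{Coercivity and Reduction to a Spectral Radius}
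We work with
$$
Y=G\mu^{-1}G\mu P+(I-P)=G\,G^{1/\mu}P+(I-P),
$$
a variant of the matrix of $M_{1/\mu}M_\mu$ used in \cite{BG25}. Since $(G^{1/\mu})^u=G^v$ and $(G^{1/\mu})^{\sqrt\mu}=G^{1/\sqrt\mu}$, we have $Y\in\cS_u\cap\cS_{\sqrt\mu}$. The first lemma is a matrix form of the coercivity argument in \cite{GT11,BG25}.

\begin{lemma}\label{lem:coerc}
The spectrum of $Y$ on $\ell^2_{\sqrt\mu}$ is contained in $(0,\infty)$. The matrix of $L=Y^{-1}G\mu^{-1}G:\ell^2_{1/\sqrt\mu}\to\ell^2_{\sqrt\mu}$ satisfies
\begin{equation}\label{eq:L}
L=L^*=PLP,\qquad L\mu P=P\mu L=P .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $Y$ commutes with $P$ and is the identity on $\ker P$. The inner product of $P\ell^2_{\sqrt\mu}$ is $[c,c']=\langle\mu c,c'\rangle$, and on this space
$$
[Yc,c']=\langle\mu^{-1}G\mu c,G\mu c'\rangle .
$$
So the restriction of $Y$ is self-adjoint and positive. By \eqref{eq:gram} and the Cauchy--Schwarz inequality,
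$$
[c,c]=\langle G\mu c,\widetilde Gc\rangle\le[Yc,c]^{1/2}\,\|\widetilde G\|_{\sqrt\mu}\,[c,c]^{1/2}.
$$
Hence it is also bounded below, which proves the first claim.

Clearly $L=PLP$ and $L\mu P=Y^{-1}YP=P$. Taking adjoints gives $P\mu L^*=P$. Therefore $L=LP\mu L^*=L\mu PL^*=L^*$.
\end{proof}

Fix $t>0$ so small that
\begin{equation}\label{eq:X}
X=I-tY\qquad\text{satisfies}\qquad r_{\ell^2_{\sqrt\mu}}(X)<1 .
\end{equation}
The matrices $X,Y,L$ depend on $u$ and $v$ only through $\mu$.

\begin{lemma}\label{lem:crit}
{\rm(i)} If $r_{\cS_u}(X)<1$, then $uLv^{-1}\in\cS$. If moreover $\cA=\cC_\Omega$ and $u,v$ are $\Omega$-moderate, then $uLv^{-1}\in\cC$.

{\rm(ii)} If $uLv^{-1}\in\cS$, then $M_\mu:\Hil^p_u\to\Hil^p_v$ is an isomorphism for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
(i) The series $t\sum_nX^n$ converges in $\cS_u$, and it converges to $Y^{-1}$ on $\ell^2_{\sqrt\mu}$. The two limits agree on finitely supported sequences, so $Y^{-1}\in\cS_u$. Hence $uLv^{-1}=(Y^{-1})^u\,G^uG^v\in\cS$. In the second situation $G^u,G^v,X^u\in\cC$, and $r_\cC(X^u)=r_{\ell^2}(X^u)\le r_{\cS_u}(X)<1$. Thus $(Y^{-1})^u\in\cC$ as well.

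(ii) The matrix $L\widetilde G$ is bounded from $P\ell^p_v$ to $P\ell^p_u$. By \eqref{eq:gram} and \eqref{eq:L} we have the matrix identities
$$
L\widetilde G\,G\mu P=L\mu P=P,\qquad G\mu\,L\widetilde G=GP\widetilde G=P .
$$
All sums involved converge absolutely, so $L\widetilde G$ is the inverse of \eqref{eq:model}.
\end{proof}

\subsection{Regularization of Polynomial Weights}
Write $u=e^{h+\gamma}$ and $v=e^{h-\gamma}$, so that $\sqrt\mu=e^\gamma$. In case (b) we will replace $h$ by a slowly varying function and argue by perturbation, in the manner of Combes and Thomas \cite{CT}. The difficulty is that $\gamma$ must stay fixed, while the new weights must be moderate with a uniform constant. We achieve this with a variant of McShane's formula \cite{McS}.

\begin{lemma}\label{lem:reg}
Let $K\subseteq\bR^d$ and $\phi(r)=s\log(1+r)$. Assume that $a=h+\gamma$ and $b=h-\gamma$ satisfy
$$
|a(x)-a(y)|,\ |b(x)-b(y)|\le\phi(|x-y|)+C_0\qquad(x,y\in K).
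$$
For every $R\ge1$ there is $h_R:K\to\bR$ such that $h_R-h$ is bounded and
\begin{align}
|h_R(x)-h_R(y)|&\le s|x-y|/(1+R),\label{eq:slow}\\
|h_R(x)-h_R(y)|+|\gamma(x)-\gamma(y)|&\le\phi(|x-y|)+C_0+s .\label{eq:unif}
\end{align}
\end{lemma}

\begin{proof}
Put $\delta=\phi'(R)=s/(1+R)$ and
$$
D(x,y)=\phi(|x-y|+R)+C_0-\max\{a(y)-a(x),\,b(y)-b(x)\}.
$$
We claim that for all $x,y,x',y'\in K$
\begin{equation}\label{eq:four}
2h(x')-2h(y)\le D(x,y)+D(x',y')+2\delta|x'-y| .
\end{equation}
Let $r=|x-y|$, $r'=|x'-y'|$ and $\rho=|x'-y|$. For $f,g\in\{a,b\}$ set
$$
E=(a+b)(x')-(a+b)(y)+f(y)-f(x)+g(y')-g(x').
$$
We must show that $E\le\phi(r+R)+\phi(r'+R)+2C_0+2\delta\rho$. By symmetry let $f=a$. If $g=b$, then
$$
E=a(x')-a(x)+b(y')-b(y)\le\phi(r+\rho)+\phi(r'+\rho)+2C_0 .
$$
If $g=a$, then
$$
E=a(y')-a(x)+b(x')-b(y)\le\phi(r+r'+\rho)+\phi(\rho)+2C_0 ,
$$
and by the concavity of $\phi$ this is at most the previous bound. Concavity also gives $\phi(r+\rho)\le\phi(r+R+\rho)\le\phi(r+R)+\delta\rho$, and likewise for $r'$. This proves \eqref{eq:four}.

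Now define
$$
h_R(z)=\inf_{x,y\in K}\big\{h(y)+\tfrac12D(x,y)+\delta|z-y|\big\}.
$$
By \eqref{eq:four} and by the definition, respectively,
$$
h_R(x)\ge h(x)-\tfrac12D(x,y),\qquad h_R(y)\le h(y)+\tfrac12D(x,y)
$$
for all $x,y$. The choice $x=y$ shows that $|h_R-h|\le(\phi(R)+C_0)/2$. As a finite infimum of $\delta$-Lipschitz functions, $h_R$ satisfies \eqref{eq:slow}. Furthermore,
$$
h_R(y)-h_R(x)\le h(y)-h(x)+D(x,y)=\phi(r+R)+C_0-|\gamma(y)-\gamma(x)| .
$$
If $r\ge R$, then $\phi(r+R)\le\phi(r)+s$, and \eqref{eq:unif} follows by symmetry in $x$ and $y$. If $r<R$, it follows from \eqref{eq:slow} and $|\gamma(x)-\gamma(y)|\le\phi(r)+C_0$.
\end{proof}

\subsection{Proof of the Lifting Theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) Assume first that $G\in\cS_{v\mu^{-\eps}}$. Since $\mu^{-(1+\eps)/2}$ is the geometric mean of $v\mu^{-\eps}$ and $1/u$, \eqref{eq:convex} gives $G\in\cS_{\mu^{-(1+\eps)/2}}$.

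We split $G^{1/\mu}=(G_{kl}\mu_l/\mu_k)$ as $\sum_{n\ge0}F_n$. Here $F_0$ contains the entries with $\mu_l/\mu_k\le1$, and $F_n$, $n\geq 1$, contains those with $e^{n-1}<\mu_l/\mu_k\le e^n$. By solidity, $F_n\in\cA$ and $\|F_n\|_\cA\le e^n\|G\|_\cA$. For $n\ge1$ and $\eta>0$,
$$
|(F_n)_{kl}|\le e^{-\eta(n-1)}|G_{kl}|(\mu_l/\mu_k)^{1+\eta}.
$$
With $\eta=\eps$ and $\eta=\eps/2$ we obtain
$$
\|F_n\|_u\le e^{-\eps(n-1)}\|G\|_{v\mu^{-\eps}},\qquad
\|F_n\|_{\sqrt\mu}\le e^{-\eps(n-1)/2}\|G\|_{\mu^{-(1+\eps)/2}} .
$$

Let $\cB=\cS_u\cap\cS_{\sqrt\mu}$ with the maximum of the two norms, and let $\cD$ be the algebra of bounded operators on $\ell^2_{\sqrt\mu}$. Then $\cA\subseteq\cB\subseteq\cD$, and $r_\cA=r_\cD$ on $\cA$ by Lemma~\ref{lem:radius}. The expansion
$$
X=I-t(I-P)-t\sum_{n\ge0}GF_nP
$$
satisfies \eqref{eq:geom}. Proposition~\ref{prop:spec} and \eqref{eq:X} yield
$$
r_{\cS_u}(X)\le r_\cB(X)=r_\cD(X)<1,
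$$
and Lemma~\ref{lem:crit} applies.

If instead $G\in\cS_{u\mu^\eps}$, then $G=G^*\in\cS_{u^{-1}\mu^{-\eps}}$. So the preceding argument applies to the pair $(1/v,1/u)$, which has the same quotient $\mu$. It gives $v^{-1}Lu\in\cS$. Since $L=L^*$, we get $uLv^{-1}\in\cS$ and conclude by Lemma~\ref{lem:crit}(ii).

(b) Take $h_R$ from Lemma~\ref{lem:reg} and put $m_R=e^{h_R}$. Let $A\in\cC_{\Omega_s}$. By \eqref{eq:unif}, the entries of $A^{m_R\mu^{\pm1/2}}$ are bounded by $e^{C_0+s}\Omega_s(k-l)|A_{kl}|$, independently of $R$. By \eqref{eq:slow}, as $R\to\infty$ they converge to the entries of $A^{\mu^{\pm1/2}}$, uniformly on every band $|k-l|\le\rho$. Dominated convergence in the sum defining the norm of $\cC$ shows that $A^{m_R\mu^{\pm1/2}}\to A^{\mu^{\pm1/2}}$ in $\cC$. Using this for $A=G$ and $A=P$, we find that
$$
X^{m_R\sqrt\mu}\longrightarrow X^{\sqrt\mu}\qquad\text{in }\cC .
$$
Since $\cC$ is inverse-closed, \eqref{eq:X} implies $\|(X^{\sqrt\mu})^N\|_\cC<1$ for some $N$. Hence $\|(X^{m_R\sqrt\mu})^N\|_\cC<1$ for some $R$. The quotient $m_R\sqrt\mu/u=e^{h_R-h}$ is bounded above and below, so $r_{\cS_u}(X)<1$. Now use Lemma~\ref{lem:crit}.

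(c) Here $G^{1/\mu}=(G^\mu)^*\in\cA$, so $X\in\cA$. By Lemma~\ref{lem:radius} and \eqref{eq:X}, $r_{\cS_u}(X)\le r_\cA(X)<1$, and Lemma~\ref{lem:crit} applies again.
\end{proof}

\section{Limits of the Lifting Property}\label{sec:counter}

\subsection{Subexponential Weights}
The next theorem shows that admissibility of $u$ and $v$ alone is not sufficient, even for a standard solid algebra. Its last assertion shows that one cannot simply delete the condition $G^\mu\in\cA$ from \eqref{eq:BG}.

\begin{theorem}\label{th:counter}
Let $0<\beta<1$ and $\Omega(x)=e^{|x|^\beta}$. There exist a uniformly discrete set $K\subseteq\bR$, a $\cC_\Omega$-localized frame, and $\Omega$-moderate weights $u,v$ such that $M_{u/v}$ has a non-trivial kernel in $\Hil^p_u$ for all $1\le p\le\infty$. If $\beta$ is sufficiently close to $1$, then $u/v$ can be chosen $\Omega$-moderate as well.
\end{theorem}

\begin{proof}
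(i) \emph{A sequence of scales.} We use a smoothed version of the pattern in Kakutani's weighted shift, see \cite{Hal}. Define words by $B_0=(0)$ and
$$
B_n=(B_{n-1},\ 1,2,\dots,n-1,n,n-1,\dots,2,1,\ B_{n-1}).
$$
Let $(n_j)_{j\ge0}$ be the infinite word that begins with every $B_n$. Then
\begin{equation}\label{eq:word}
|n_{j+1}-n_j|\le1,\qquad\sum_{j<N}n_j\le12N,\qquad
\sum_{j\in J}3^{n_j}\le12\max_{j\in J}3^{n_j}
\end{equation}
for all $N$ and all finite intervals $J$.

The first property is clear. The second holds because $B_n$ has length at least $2^n$, and its letters add up to $2^n\sum_{i\le n}i^22^{-i}\le6\cdot2^n$. For the third, let $W_n$ be the sum of $3^{n_j}$ over $B_n$. From $W_n\le2W_{n-1}+3^{n+1}$ we get $W_n\le9\cdot3^n$. The infinite word consists of copies of $B_n$ separated by words $(1,\dots,i,\dots,1)$ with $i>n$. So an interval with maximum $n$ lies in a copy of $(n,\dots,1,B_n,1,\dots,n)$, and its sum is at most $W_n+3^{n+1}$.

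(ii) \emph{The weights.} Let $0<\tau\le1/2$ and $\lambda_*\ge1$ be parameters, and put $\lambda_j=\lambda_*9^{n_j}$. Define $K=\{x_i:i\ge0\}$ by $x_0=0$ and
$$
x_{2j+1}-x_{2j}=x_{2j+2}-x_{2j+1}=\lambda_j^{1/\beta}.
$$
We give these two gaps the label $\lambda_j$, and we write $i$ for the index $x_i$. Let $h_0=0$, and let $h$ decrease by $\tau\lambda_j$ across each gap with label $\lambda_j$. Set
$$
\gamma_{2j}=0,\qquad\gamma_{2j+1}=(1-\tau)\lambda_j,\qquad u=e^{h+\gamma},\qquad v=e^{h-\gamma}.
$$

For $i<i'$ let $\sigma$ be the vector of the labels of the gaps between $x_i$ and $x_{i'}$. Then
$$
|x_i-x_{i'}|^\beta=\|\sigma\|_{1/\beta},\qquad|h_i-h_{i'}|=\tau\|\sigma\|_1,\qquad
|\gamma_i-\gamma_{i'}|\le(1-\tau)\|\sigma\|_\infty .
$$
So $u$ and $v$ are $\Omega$-moderate if always
\begin{equation}\label{eq:mod}
(1-\tau)\|\sigma\|_\infty+\tau\|\sigma\|_1\le\|\sigma\|_{1/\beta}.
\end{equation}
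For a single gap this is an equality. If there are at least two gaps, then the largest label has a neighbor at least $1/9$ as large. Hence
$$
\|\sigma\|_1\ge\tfrac{10}9\|\sigma\|_\infty,\qquad
\|\sigma\|_{1/\beta}\ge(1+9^{-1/\beta})^\beta\|\sigma\|_\infty .
$$
By \eqref{eq:word} we also have $\sum_k\sigma_k^{1/2}\le24\|\sigma\|_\infty^{1/2}$. This implies $\|\sigma\|_1\le24\|\sigma\|_\infty$, so \eqref{eq:mod} holds as soon as $1+23\tau\le(1+9^{-1/\beta})^\beta$.

For $\beta$ close to $1$ we may take $\tau=1/2$ instead. Indeed, the left side of \eqref{eq:mod} is then at most $\frac{19}{20}\|\sigma\|_1$. H\"older's inequality with $\theta=\beta/(2-\beta)$ gives
$$
\|\sigma\|_1\le\Big(\sum_k\sigma_k^{1/\beta}\Big)^\theta\Big(\sum_k\sigma_k^{1/2}\Big)^{1-\theta}
\le24^{1-\theta}\|\sigma\|_{1/\beta},
$$
and $\theta\to1$ as $\beta\to1$. For $\tau=1/2$ the weight $\mu=e^{2\gamma}$ is $\Omega$-moderate too, because $2|\gamma_i-\gamma_{i'}|\le\|\sigma\|_\infty$.

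The choice of $\tau$ does not depend on $\lambda_*$. We now fix $\lambda_*$ with $2e^{-2\tau\lambda_*}\le2^{-14}$.

(iii) \emph{The frame.} Let $(e_j)_{j\ge0}$ be an orthonormal basis and put
$$
\psi_{2j}=e_j,\qquad\psi_{2j+1}=t_j(e_j+e_{j+1}),\qquad t_j=2^{7-n_j/2}e^{-\lambda_j}.
$$
This is a frame, since $(t_j)$ is bounded. The diagonal of $G$ is bounded. The non-zero entries above it are $G_{2j,2j+1}=G_{2j+1,2j+2}=t_j$ and $G_{2j+1,2j+3}=t_jt_{j+1}$. After multiplication by the value of $\Omega$ at the corresponding distance, they are at most $2^{7-n_j/2}$ and $2^{14-(n_j+n_{j+1})/2}$. These distances depend only on $n_j$ and on $(n_j,n_{j+1})$, respectively. Since $\sum_n2^{-n/2}<\infty$, we obtain $G\in\cC_\Omega$.

(iv) \emph{The kernel.} Put $q_j=\mu_{2j+1}t_j^2=2^{14-n_j}e^{-2\tau\lambda_j}$. Define positive numbers $g_j$ by
$$
g_0=1,\qquad q_j(g_{j+1}-g_j)=S_j:=g_0+\dots+g_j .
$$
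Then $S_{j+1}\le(2+1/q_j)S_j$. Since $u_{2j+2}=e^{-2\tau\lambda_j}u_{2j}$, we get
$$
S_{j+1}u_{2j+2}\le(2^{-14}+2^{n_j-14})S_ju_{2j}\le2^{n_j-13}S_ju_{2j}.
$$
By \eqref{eq:word}, $g_Nu_{2N}\le S_Nu_{2N}\le2^{-N}$. Thus $f=\sum_j(-1)^jg_j\psi_{2j}$ has coefficients in $\ell^1_u$ and belongs to every $\Hil^p_u$. Moreover $f_j:=\langle f,e_j\rangle=(-1)^jg_j$, so $f\ne0$. With $q_{-1}=S_{-1}=0$ we compute
\begin{align*}
\langle M_\mu f,e_j\rangle&=f_j+q_j(f_j+f_{j+1})+q_{j-1}(f_{j-1}+f_j)\\
&=(-1)^j(g_j-S_j+S_{j-1})=0 .
\end{align*}
So all frame coefficients of $M_\mu f$ vanish, and $M_\mu f=0$.
\end{proof}

\subsection{Other Algebras}
Two simpler examples explain the assumptions on the algebra in Theorem~\ref{th:main}.

\begin{example}[Convolution domination is needed in (b)]
Let $s>0$ and $K=\{n!:n\ge2\}$, indexed by $n$. The matrices with $(A_{kl}\Omega_s(k-l))\in\cS$ form a solid ARI-algebra, by \cite{GL} and extension to $\bZ$ by the identity. All $\Omega_s$-moderate weights are admissible. Let $(e_j)_{j\ge1}$ be an orthonormal basis, let $w_n=(n!)^s$, and set
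$$
\psi_{2j}=e_j,\qquad\psi_{2j+1}=\frac{e_j}{w_{2j+1}}+\frac{e_{j+1}}{w_{2j+2}} .
$$
Put $(u_n,v_n)=(w_n,1)$ for odd $n$ and $(u_n,v_n)=(1,w_n)$ for even $n$. Since $\Omega_s(n!-i!)\asymp w_n$ for $i<n$, the frame is localized and $u,v$ are $\Omega_s$-moderate.

For finite sums $f=\sum f_je_j$ we have $\|f\|_{\Hil^p_u}\asymp\|(f_j)\|_p$ and $\|f\|_{\Hil^p_v}\asymp\|(w_{2j}f_j)\|_p$. For $j\ge2$,
$$
w_{2j}(M_\mu f)_j=f_j+f_{j-1}+\Big(\frac{w_{2j}}{w_{2j+1}}+\frac{w_{2j-1}}{w_{2j}}\Big)f_j+\frac{w_{2j}}{w_{2j+2}}f_{j+1},
$$
and the three quotients tend to $0$. For $f_j=(-1)^j(1-|j-2N|/N)_+$ it follows that $\|M_\mu f\|_{\Hil^p_v}/\|f\|_{\Hil^p_u}\to0$ as $N\to\infty$. So $M_\mu$ is not an isomorphism for any $p$.
\end{example}

\begin{example}[Solidity is needed in (a)]
The vectors $\psi_{j,\pm}=(e_j\pm e_{j+1})/2$ form a Parseval frame for $\ell^2(\bZ)$. Its Gram matrix is a banded projection. Hence $\cA=\mathbb CI+\mathbb CG$ is an ARI-algebra, and every weight comparable to $v_{j,\pm}=4^{-|j|}$ is admissible. Let $\mu_{j,+}=1$, $\mu_{j,-}=9$ and $u=\mu v$. Then $u\mu^\eps$ is admissible for all real $\eps$. But $(M_\mu f)_j=5f_j-2f_{j+1}-2f_{j-1}$, so $M_\mu$ annihilates $\sum_j2^je_j\in\Hil^p_u$.
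\end{example}

\section{Gabor Multipliers and Toeplitz Operators}\label{sec:gabor}

Let $\pi(z)$, $z\in\bR^{2d}$, be the time-frequency shifts and $V_gf(z)=\langle f,\pi(z)g\rangle$. The modulation space $M^{p,q}_w$ is defined by the condition $V_\varphi f\in L^{p,q}_w$ for a Gaussian $\varphi$. We consider the Toeplitz operator
$$
A^g_\mu f=\int_{\bR^{2d}}\mu(z)V_gf(z)\,\pi(z)g\,dz .
$$
If $\Lambda\subseteq\bR^{2d}$ is relatively separated and $\Psi=(\pi(\lambda)g)_{\lambda\in\Lambda}$ is a frame for $L^2(\bR^d)$, we also consider the Gabor multiplier $M_\mu$ given by \eqref{eq:mult}.

We need some standard facts \cite[Chapters~11 and~12]{Gr}. Let $g\in M^1_\Omega$, $\|g\|_2=1$, and let $w$ be $\Omega$-moderate. Then $\sum_n\Omega(n)\sup_{Q_n}|V_gg|<\infty$. The maps $V_g$ and $C_\Psi$ are bounded from $M^{p,q}_w$ to $L^{p,q}_w$ and to $\ell^{p,q}_w(\Lambda)$, where mixed norms on $\Lambda$ are defined by grouping the points into unit cubes. The maps $V_g^*$ and $D_\Psi$ are bounded in the opposite direction, and $V_g^*V_g=I$.

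\begin{theorem}\label{th:gabor}
Let $0\ne g\in M^1_\Omega$, let $u,v$ be continuous $\Omega$-moderate weights on $\bR^{2d}$, and put $\mu=u/v$. Assume that
\begin{enumerate}
\item[(i)] $\Omega=\Omega_s$ for some $s\ge0$, or
\item[(ii)] $u\mu^\eps$ or $v\mu^{-\eps}$ is $\Omega$-moderate for some $\eps>0$.
\end{enumerate}
Then $A^g_\mu$ is an isomorphism from $M^{p,q}_u$ onto $M^{p,q}_v$ for all $1\le p,q\le\infty$. So is $M_\mu$ for every Gabor frame as above.
\end{theorem}

Condition (ii) always holds if $u=1$ or $v=1$. If $g\in M^1_{\Omega^{1+\eta}}$ for some $\eta>0$, then all $\Omega$-moderate pairs are covered, because $u\mu^{\eta/2}$ is $\Omega^{1+\eta}$-moderate.

\begin{proof}
We may assume that $\|g\|_2=1$.

\emph{Gabor multipliers.} Since $|G_{\lambda\lambda'}|=|V_gg(\lambda-\lambda')|$, the frame is $\cC_\Omega$-localized. The identity $D_\Psi\widetilde GC_\Psi=I$ holds on $M^1_\Omega\subseteq L^2$, hence by duality on $M^\infty_{1/\Omega}\supseteq M^{p,q}_w$. So $C_\Psi$ is an isomorphism from $M^{p,q}_w$ onto $P\ell^{p,q}_w$ for $w=u,v$. The proof of Theorem~\ref{th:main}, together with Lemma~\ref{lem:crit}(i), shows that $uLv^{-1}\in\cC$. Since $\cC$ acts boundedly on $\ell^{p,q}$, the matrix $L\widetilde G$ inverts $G\mu:P\ell^{p,q}_u\to P\ell^{p,q}_v$.

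\emph{Toeplitz operators.} Let $\cK_\Omega$ be the Banach $*$-algebra of operators $\alpha I+A$ on $L^2(\bR^{2d})$, where $A$ is an integral operator and
$$
|\alpha|+\sum_n\Omega(n)\sup_i\|A(\cdot,\cdot)\|_{L^\infty(Q_{i+n}\times Q_i)}<\infty .
$$
This algebra is inverse-closed. Indeed, let $B=(\alpha I+A)^{-1}$ on $L^2$. Then $\alpha\ne0$, because $A$ is compact on $L^2(Q_0)$. We have
$$
B=\alpha^{-1}I-\alpha^{-2}A+\alpha^{-2}ABA .
$$
Baskakov's theorem with $H=L^2(Q_0)$ controls the operator norms of the blocks of $B$. A product $A'B'A''$ of blocks has a kernel bounded by $\|A'\|_{L^\infty}\|B'\|\,\|A''\|_{L^\infty}$. Therefore $ABA\in\cK_\Omega$.

The projection $P=V_gV_g^*$ belongs to $\cK_\Omega$, and $V_g$ transforms $A^g_\mu$ into $P\mu:PL^{p,q}_u\to PL^{p,q}_v$. In Lemma~\ref{lem:radius} and Section~\ref{sec:lift} we now take $G=\widetilde G=P$ and $\cA=\cK_\Omega$. We replace $\ell^2$ by $L^2$, finite by compact support, and both $\cS$ and $\cC$ by the unweighted algebra $\cK_1$. The proofs are unchanged: \eqref{eq:convex} holds for $\cK_1$, solidity was used only to cut the kernel of $G$ into pieces, and Lemma~\ref{lem:reg} allows $K=\bR^{2d}$. We obtain an operator $L$ satisfying \eqref{eq:L} and $uLv^{-1}\in\cK_1$. Since $\cK_1$ acts boundedly on $L^{p,q}$, this $L$ is the required inverse.
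\end{proof}

\begin{remark}
For Gabor multipliers the window class in (i) is optimal. Let $g\in L^2$ generate a Gabor frame, and assume only that $M_{u/v}$ maps $M^1_u$ into $M^1_v$ for all $\Omega_s$-moderate $u,v$. Take $v=\Omega_s$, and take $u=v$ and $u=(1+\chi)v$, where $\chi\ge0$ is a bump function equal to $1$ at one point $\lambda\in\Lambda$ and to $0$ at the others. The difference of the two multipliers is $f\mapsto\langle f,\pi(\lambda)g\rangle\pi(\lambda)g$. Hence $g\in M^1_{\Omega_s}$.
\end{remark}

\textbf{Discussion of the literature.}
For $\Omega_t$-moderate $u$ and $v$, the result on Gabor multipliers in \cite[Theorem~16]{BG25} assumes that $\mu$ is $\Omega_t$-moderate as well, that $p=q$, and that $g\in M^\infty_{\Omega_a}$ with $a>2t+2d$. Theorem~\ref{th:gabor} needs only $g\in M^1_{\Omega_t}$, which already follows from $a>t+2d$. A version for continuous frames was suggested in \cite[Remark~15]{BG25}.

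Toeplitz operators with polynomially moderate symbols were treated in \cite{GT11} by means of the Bony--Chemin calculus. Radial symbols of faster growth, as well as Gabor multipliers, appear in \cite{GT13}, and non-radial ones in \cite{ACT}. For non-smooth symbols, the window classes in \cite{GT11,GT13} involve a product of the weights that moderate the symbol and the space. Theorem~\ref{th:gabor} uses only the usual window class of the two spaces. On the other hand, \cite{GT11,ACT,TPT} contain variants for smooth symbols and for more general, also quasi-Banach, modulation spaces, which we do not consider.

The frame in Theorem~\ref{th:counter} is not a Gabor frame. We do not know whether condition (ii) in Theorem~\ref{th:gabor} can be omitted when $\Omega$ is not a polynomial weight.

\end{document}
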